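\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,booktabs,microtype}
\usepackage[shortlabels]{enumitem}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=4cm]{geometry}
\usepackage{hyperref}

\newcommand{\Par}{\mathsf{Par}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Th}{\mathsf{Th}}
\newcommand{\pVar}{\mathsf{pVar}}
\newcommand{\CRC}{\mathsf{CRC}^{\leq}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\clH}{\mathcal{H}}
\newcommand{\clL}{\mathcal{L}}
\newcommand{\clS}{\mathcal{S}}
\newcommand{\sorts}{\mathfrak{S}}
\newcommand{\rest}[1]{\overline{#1}}
\DeclareMathOperator{\colim}{colim}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
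\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}

\title{A Duality for Partial Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a duality between partial theories and their categories of models. The variety theorem of Di Liberti, Loregian, Nester and Soboci\'nski identifies the categories of models of discrete cartesian restriction categories as the locally finitely presentable ones, but it does not recover a theory from its models. We show that the missing information is the class of closed homomorphisms, and we characterise the classes that occur by closure and exactness properties. The main new axiom asks that closed homomorphisms compose along arbitrary complete linear orders. The result is a biequivalence that holds for all Cauchy complete cartesian restriction categories, discrete or not. For a fixed set of sorts we obtain an equivalence that determines each theory up to isomorphism.
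\end{abstract}

\maketitle

\section{Introduction}

An equational theory can be read off from its models. Lawvere~\cite{Law63} showed that its operations are the natural operations on the forgetful functor, and he characterised the categories of models by exactness properties. Ad\'amek, Lawvere and Rosick\'y~\cite{ALR03} turned this into a duality between varieties and Cauchy complete categories with finite products. Gabriel--Ulmer duality~\cite{GU71} does the same for locally finitely presentable (LFP) categories and categories with finite limits. Each of these theorems has two halves: one recognises the categories of models, and the other reconstructs the theory.

Di Liberti, Loregian, Nester and Soboci\'nski~\cite{DLNS21} extended functorial semantics to partial operations. Their theories are \emph{discrete cartesian restriction} (DCR) categories, where discreteness means that equality can be tested, and their models live in the category $\Par$ of sets and partial functions. Their variety theorem~\cite[\S7]{DLNS21} provides a 2-adjunction
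\begin{equation}\label{eq:old}
\Th:\mathsf{LFP}\leftrightarrows(\mathsf{DCRC}^{\leq})^{\op}:\Mod
\end{equation}
whose unit is an equivalence. This is the first half of a duality.

The second half fails. Take the theory of commutative rings, and add the partial operation $x\mapsto x^{-1}$, defined on the units. Neither the models nor the homomorphisms change. The theory does change: $\Z$ is a subalgebra of $\Q$ before the addition, but not after it. The difference is visible in the \emph{closed} homomorphisms, those which reflect definedness as well as preserving it.

\medskip
\textbf{Our contribution} is to show that closed homomorphisms carry all the missing information, and to say exactly which classes of arrows occur as the closed homomorphisms of a theory. We call the resulting structures \emph{partial varieties}. Discreteness turns out to be unnecessary, so we work with arbitrary cartesian restriction (CR) categories.

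Closed homomorphisms form the right class of a factorisation system, and they are stable under filtered colimits. One would like this to be the whole story for discrete theories, but it is not (Example~\ref{ex:rationals}). One further property is needed: closed homomorphisms compose along every complete linear order, and not only along well-orders. We call this \emph{stability under series}. The new results are the following.
\begin{itemize}
\item A factorisation system on an LFP category, with epic left class, is generated by arrows between finitely presentable objects if and only if its right class is stable under filtered colimits and series (Theorem~\ref{thm:finitary}).
\item Cauchy complete CR categories are dual to partial varieties (Theorem~\ref{thm:main}). The discrete ones are dual to LFP categories with a proper factorisation system whose right class is stable under filtered colimits and series. Both~\eqref{eq:old} and the duality of~\cite{ALR03} are special cases.
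\item For a fixed set of sorts the duality is an equivalence, with no completion (Theorem~\ref{thm:sorted}). The forgetful functors of sorted partial Lawvere theories are exactly the faithful finitary right adjoints defined on LFP categories (Corollary~\ref{cor:concrete}).
\item There is a corresponding duality for restriction categories without products (Theorem~\ref{thm:unary}).
\end{itemize}

\paragraph{\bf Related work.}
Frey~\cite{Fre23} extends Gabriel--Ulmer duality to clans, by equipping categories of models with a weak factorisation system. Our axioms \textsc{pv4} and \textsc{pv6} are patterned on his exactness and density conditions, and on Lawvere's. A CR category gives a clan, whose display maps are generated by projections and inclusions of domains. For a discrete theory every total arrow is then a display map, so the clan retains no more than the LFP category does.

Factorisation systems generated by arrows between finitely presentable objects are basic to the theory of spectra of Coste~\cite{Cos79}, Anel~\cite{Ane09} and Osmond~\cite{Osm21}. Closed homomorphisms appear there, and in Lurie's work on pregeometries~\cite{Lur09}, as \emph{local} maps. The construction of such a system from its generators belongs to that literature, as does the idea behind Lemmas~\ref{lem:germs} and~\ref{lem:hull}. What we add is a characterisation in which no generators are given. For orthogonality classes of \emph{objects} it is known that closure under filtered colimits does not imply finitary generation; characterisations of a different kind are in~\cite{HAR01,AS04}.

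Other variety theorems, for relational theories~\cite{Nes21} and for partial Horn theories~\cite{Kaw24}, describe classes or categories of models. The link between epimorphisms and implicit partial operations, which underlies Corollary~\ref{cor:fibre}, is classical; see~\cite{DLR26} and the references there.

\paragraph{\bf Structure of the paper.}
We fix terminology in \S\ref{sec:background}. In \S\ref{sec:closed} we recover a theory from its closed homomorphisms, and in \S\ref{sec:finitary} we prove the theorem on factorisation systems. Partial varieties are defined in \S\ref{sec:varieties}, with examples showing that the axioms are needed. The duality and its consequences are in \S\ref{sec:duality}.

\section{Background material}\label{sec:background}

\subsection{Restriction categories}
We follow~\cite{CL02,CL07}, and write composition in applicative order. A \emph{restriction category} assigns to each $f:a\to b$ a \emph{domain idempotent} $\rest f:a\to a$, subject to
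\[
f\rest f=f,\qquad \rest f\,\rest g=\rest g\,\rest f,\qquad \rest{g\rest f}=\rest g\,\rest f,\qquad \rest g f=f\,\rest{gf}.
\]
We put $f\leq g$ when $f=g\rest f$, and call $f$ \emph{total} when $\rest f=1$. Monomorphisms are total, and total arrows are maximal. A \emph{partial inverse} of $f$ is an arrow $f^\circ$ with $f^\circ f=\rest f$ and $ff^\circ=\rest{f^\circ}$. A CR category is a restriction category with finite restriction products. It is \emph{discrete} if every diagonal has a partial inverse.

A \emph{restriction functor} preserves domain idempotents. A \emph{CR functor} also preserves finite restriction products, up to the canonical isomorphisms. A \emph{lax transformation} $\alpha:F\Rightarrow G$ is a family of total arrows with $\alpha_b\,Ff\leq Gf\,\alpha_a$ for all $f:a\to b$.

\begin{definition}
A \emph{theory} is a small CR category. Theories, CR functors and lax transformations form the 2-category $\CRC$. A theory is \emph{total} if all its arrows are total.
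\end{definition}

A \emph{stable system of monics} in a category $\CC$ is a class $\M$ of monomorphisms that contains the isomorphisms and is closed under composition, and such that pullbacks of its members exist and belong to $\M$. We call its members \emph{opens}. Spans whose left leg is open form a restriction category $\Par(\CC,\M)$.

\begin{theorem}[\cite{CL02,CL07}]\label{thm:CL}
A restriction category whose domain idempotents split is equivalent to $\Par(\CC,\M)$, where $\CC$ consists of the total arrows and $\M$ of the total arrows with a partial inverse. It is a CR category if and only if $\CC$ has finite products. Restriction functors $\Par(\CC,\M)\to\Par(\CC',\M')$ correspond to functors $\CC\to\CC'$ preserving opens and their pullbacks, and CR functors to those that also preserve finite products.
\end{theorem}

A category is \emph{Cauchy complete} if all its idempotents split. An idempotent of $\Par(\CC,\M)$ restricts to a total idempotent on its domain, so $\Par(\CC,\M)$ is Cauchy complete exactly when $\CC$ is. The Cauchy completion $\widehat\X$ of a theory is again a theory: the domain idempotent of $f:e\to e'$ is $\rest fe$, and the product of $e$ and $e'$ is $e\times e'$. The diagonal of a retract of $a$ is a pullback of the diagonal of $a$, so $\widehat\X$ is discrete exactly when $\X$ is. Clearly the same holds for totality.

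\begin{lemma}\label{lem:dictionary}
\leavevmode
\begin{enumerate}[(i)]
\item If $\Y$ is a Cauchy complete CR category, possibly large, then restriction is an equivalence $\CRC(\widehat\X,\Y)\to\CRC(\X,\Y)$. It preserves and reflects naturality of transformations.
\item Lax transformations between restriction functors $\Par(\CC,\M)\to\Par(\CC',\M')$ are the natural transformations between the corresponding functors $\CC\to\CC'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Each object $e$ of $\widehat\X$ has arrows $s:e\to a$ and $r:a\to e$ with $rs=1$ and $a$ in $\X$. For $f:e\to e'$ we have $\rest f=r\,\rest{s'fr}\,s$. Hence the essentially unique extension of a CR functor to $\widehat\X$ is a restriction functor. It preserves products, since a product of retracts is the corresponding retract of the product.

An extension of $\alpha$ must have $\alpha_e=Gr\,\alpha_a\,Fs$. Laxness at $sr$ gives $\alpha_aFs\leq G(sr)\,\alpha_aFs$, and the left side is total. So $\alpha_aFs=Gs\,\alpha_e$, and $\alpha_e$ is total. Finally
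\[
Gs'\,\alpha_{e'}Ff=\alpha_{a'}F(s'fr)\,Fs\leq G(s'fr)\,\alpha_aFs=Gs'\,Gf\,\alpha_e ,
\]
with equality if $\alpha$ is natural on $\X$. Now compose with $Gr'$.

(ii) A lax transformation is natural on total arrows, by their maximality. Conversely, every arrow has the form $gm^\circ$ with $g$ total and $m:u\to c$ open, and naturality at $m$ gives $\alpha_uFm^\circ=Gm^\circ\,\alpha_cF(mm^\circ)\leq Gm^\circ\,\alpha_c$.
\end{proof}

\subsection{Factorisation systems}
We abbreviate ``finitely presentable'' to f.p., and use the basic theory of LFP categories~\cite[Ch.~1]{AR94}. They are complete, well-powered and co-well-powered, and they have (epi, strong mono) factorisations. An arrow between f.p.\ objects is f.p.\ in the arrow category. A functor between LFP categories that preserves limits and filtered colimits has a left adjoint, and we call it a \emph{finitary right adjoint}.

Factorisation systems are always orthogonal. We call the arrows of the left class \emph{dense} and those of the right class \emph{closed}. The system is \emph{proper} if dense arrows are epic and closed arrows are monic. We write $\clH^\perp$ for the class of arrows right orthogonal to all members of $\clH$. It is stable under composition, pullback, and limits in the arrow category. If $\clH$ is a set of arrows in an LFP category, then $\clH^\perp$ is the right class of a factorisation system (see~\cite{Ane09}).

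\begin{observation}\label{obs:epi}
Let $e:P\to Q$ be epic. Then $f:A\to B$ is right orthogonal to $e$ if and only if every $x:P\to A$ such that $fx$ extends along $e$ itself extends along $e$. Hence, if $\clH$ consists of epimorphisms, $\clH^\perp$ contains $f$ whenever it contains some $gf$. It also contains the strong monomorphisms, and in particular the diagonals $A\to A\times A$. So every arrow left orthogonal to $\clH^\perp$ is epic.
\end{observation}

\begin{definition}
In an LFP category $\K$ with a factorisation system, a \emph{cover} is a closed regular epimorphism. An equivalence relation $R\rightrightarrows A$ is \emph{closed} if both its legs are closed. An object $P$ is \emph{perfect} if it is f.p.\ and $\K(P,-)$ sends covers to surjections.
\end{definition}

\section{Algebra of closed homomorphisms}\label{sec:closed}

We begin by extracting a theory from its models. The following terminology comes from partial algebras~\cite{Bur86}.

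\begin{definition}
A \emph{model} of a theory $\X$ is a CR functor $\X\to\Par$, and a \emph{homomorphism} is a lax transformation. They form the category $\Mod(\X)$. A homomorphism is \emph{closed} if it is a natural transformation.
\end{definition}

By Lemma~\ref{lem:dictionary} we may assume, for the rest of this section, that $\X=\Par(\CC,\M)$ is Cauchy complete. A model is then a functor $A:\CC\to\Set$ preserving finite products and pullbacks of opens, and homomorphisms are natural transformations between such functors. So $\Mod(\X)$ is LFP, with limits and filtered colimits computed pointwise. For an open $u\to c$ we regard $A(u)$ as a subset of $A(c)$. Then $f:A\to B$ is closed if and only if
\[
x\in A(c)\ \text{ and }\ f(x)\in B(u)\quad\Longrightarrow\quad x\in A(u)
\]
for all opens $u\to c$.

Write $h_c=\CC(c,-)$, and $h_g:h_c\to h_d$ for the arrow induced by $g:d\to c$. The models $h_c$ are f.p., and $h_m$ is epic for every open $m$. The closed homomorphisms form the class $\{h_m\mid m\in\M\}^\perp$. They are thus the right class of a factorisation system whose dense arrows are epic.

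\begin{lemma}\label{lem:quotients}
In $\Mod(\X)$, every closed equivalence relation is the kernel pair of a cover. The covers are exactly the pointwise surjective closed homomorphisms.
\end{lemma}
\begin{proof}
Let $R\rightrightarrows A$ be a closed equivalence relation, and $A/R$ its pointwise quotient. This functor preserves finite products. For an open $u\to c$, closedness says that $A(u)$ is a union of $R(c)$-classes and that $R(u)$ is the restriction of $R(c)$. So $(A/R)(u)$ is a subset of $(A/R)(c)$, and it contains $[x]$ if and only if $x\in A(u)$. It follows that $A/R$ preserves pullbacks of opens and that $A\to A/R$ is closed. This arrow is a cover, because a pointwise surjection is the coequaliser of its kernel pair.

The kernel pair $R$ of any closed $f:A\to B$ is closed, so $f$ factors through a monomorphism $A/R\to B$. If $f$ is a regular epimorphism, this monomorphism is invertible.
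\end{proof}

The role of free models is played by models of germs of partial operations.

\begin{lemma}\label{lem:germs}
Let $B$ be a model and $(b_i\in B(c_i))_{i\in I}$ a family of elements. There is a closed homomorphism $q:G\to B$ whose image contains every $b_i$, where $G$ is a directed colimit of models $h_u$, and each $u$ is open in a finite product of the $c_i$.
\end{lemma}
\begin{proof}
For finite $J\subseteq I$ put $c_J=\prod_{j\in J}c_j$ and $b_J=(b_j)_{j\in J}\in B(c_J)$. A \emph{neighbourhood} is a pair $(J,u)$, where $u\to c_J$ is open and $b_J\in B(u)$. Put $(J,u)\leq(J',u')$ if $J\subseteq J'$ and the projection $c_{J'}\to c_J$ restricts to $u'\to u$. This preorder is directed: two neighbourhoods can be pulled back to $c_{J\cup J'}$ and intersected there.

Let $G=\colim h_u$, and let $q$ be induced by the elements $b_J$. An element of $G(c)$ is represented by some $g:u\to c$, and $q$ sends it to $B(g)(b_J)$. If this lies in $B(v)$ for an open $v\to c$, then $(J,g^{-1}v)$ is a neighbourhood on which $g$ factors through $v$. So $q$ is closed.
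\end{proof}

\begin{proposition}\label{prop:reconstruct}
The perfect objects of $\Mod(\X)$ are the representable models. An arrow $h_g$ is dense if and only if $g$ is open.
\end{proposition}
\begin{proof}
Representables are perfect by Lemma~\ref{lem:quotients}. If $P$ is perfect, apply Lemma~\ref{lem:germs} to all its elements. The resulting cover $G\to P$ has a section, which factors through some $h_u$. So $P$ is a retract of $h_u$, and it is representable because $\CC$ is Cauchy complete.

If $g$ is open then $h_g$ is dense by construction. Conversely, let $g:d\to c$ have $h_g$ dense, and apply Lemma~\ref{lem:germs} to the single element $g\in h_d(c)$. Then $G$ is the colimit over the opens $m:u\to c$ through which $g$ factors, say $g=mg_u$. We have $h_g=q\iota$, where $\iota:h_c\to G$ is the colimit injection. Orthogonality gives $t:h_d\to G$ with $qt=1$ and $th_g=\iota$. Represent $t$ by $r:u\to d$. The first equation says that $rg_u=1$. The second says that, after shrinking $u$, we have $gr=m$, and so $g_ur=1$. Thus $g_u$ is invertible and $g$ is open.
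\end{proof}

\begin{corollary}\label{cor:discrete}
A theory is discrete if and only if its closed homomorphisms are monic. It is total if and only if all its homomorphisms are closed.
\end{corollary}
\begin{proof}
Let $\Delta_c:c\to c\times c$ be the diagonal. The homomorphisms right orthogonal to all $h_{\Delta_c}$ are the monomorphisms. So closed homomorphisms are monic exactly when every $h_{\Delta_c}$ is dense, that is, when every $\Delta_c$ is open. Likewise, all homomorphisms are closed exactly when $h_m$ is invertible for every open $m$.
\end{proof}

\section{Finitary factorisation systems}\label{sec:finitary}

Throughout this section $\K$ is an LFP category with a factorisation system whose dense arrows are epic. We call an arrow \emph{weakly closed} if it is right orthogonal to all dense arrows between f.p.\ objects. The system is \emph{finitary} if every weakly closed arrow is closed. The system on $\Mod(\X)$ is finitary, and we want to recognise this from the closed arrows alone. The next definition is modelled on series of general order type in group theory~\cite{Rob96}.

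\begin{definition}
A \emph{series} in $\K$ is a functor $A:I\to\K$, where $I$ is a small complete linear order with least element $0$ and greatest element $1$, such that
\[
A_{\sup J}=\colim_{j\in J}A_j\qquad\text{for every nonempty }J\subseteq I.
\]
Its \emph{steps} are the canonical arrows $A_i\to\lim_{j>i}A_j$ for $i<1$, and its \emph{composite} is $A_0\to A_1$. A class of arrows is \emph{stable under series} if it contains the composite of every series whose steps it contains.
\end{definition}

When $I$ is well-ordered the steps are the arrows $A_i\to A_{i+1}$, and we recover transfinite composition.

\begin{theorem}\label{thm:finitary}
The factorisation system is finitary if and only if closed arrows are stable under filtered colimits in the arrow category, and under series.
\end{theorem}

Necessity is the following lemma.

\begin{lemma}\label{lem:necessary}
If $\clH$ consists of epimorphisms between f.p.\ objects, then $\clH^\perp$ is stable under filtered colimits and series.
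\end{lemma}
\begin{proof}
The first claim holds because pullbacks commute with filtered colimits in $\Set$. For the second, let $A$ be a series with steps in $\clH^\perp$, and let $e:P\to Q$ belong to $\clH$. Take $x:P\to A_0$ and write $x_i$ for its image in $A_i$. Suppose that $x_1$ extends along $e$ but $x_0$ does not.

Let $J$ be the set of those $j$ for which $x_j$ does not extend, and let $i=\sup J$. Since $P$ and $Q$ are f.p.\ and $A_i=\colim_{j\in J}A_j$, the arrow $x_i$ does not extend. So $i<1$. For $j>i$ the arrow $x_j$ extends, and these extensions are compatible because $e$ is epic. They give an extension into $\lim_{j>i}A_j$. The step at $i$ lies in $\clH^\perp$, so $x_i$ extends, a contradiction.
\end{proof}

\subsection{Finite arrows}
Call an arrow \emph{finite} if it is a pushout of an arrow between f.p.\ objects (cf.~\cite{Heb04}). Finite arrows are stable under pushout. They also compose. Indeed, let $X\to W$ be a pushout of $P\to Q$, and write $X$ as a filtered colimit of f.p.\ objects $X_i$ under $P$. Then $W=\colim(X_i+_PQ)$, and the attaching map of any finite arrow out of $W$ factors through some $X_i+_PQ$.

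\begin{lemma}[cf.~\cite{Cos79,Ane09}]\label{lem:hull}
Every $g:W\to Y$ factors as $W\to W^g\to Y$, where the first arrow is a directed colimit of finite dense arrows $W\to W_j$ and the second is weakly closed.
\end{lemma}
\begin{proof}
The finite dense arrows $W\to W_j$ through which $g$ factors form an essentially small preorder, since they are epic. It is directed, by pushouts. Let $W^g$ be its colimit. Let $e:P\to Q$ be dense with $P,Q$ f.p., and suppose that the image in $Y$ of $x:P\to W^g$ extends along $e$. Factor $x$ through some $W_j$. Then $W\to W_j+_PQ$ belongs to the diagram, so $x$ extends along $e$.
\end{proof}

In the next two lemmas we assume that closed arrows are stable under filtered colimits.

\begin{lemma}\label{lem:approx}
Let $(f_i:X_i\to Y_i)$ be a filtered diagram of arrows whose colimit is dense. Let $w:P\to Q$ be an arrow between f.p.\ objects, with a compatible family of squares $w\to f_i$ whose comparison arrows $X_i+_PQ\to Y_i$ are dense. Then some $f_i$ is dense.
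\end{lemma}
\begin{proof}
Factor $f_i=z_id_i$ functorially, with $d_i:X_i\to Z_i$ dense and $z_i$ closed. Then $\colim d_i$ is dense and $\colim z_i$ is closed. Their composite is dense, so $\colim z_i$ is invertible. As $w$ is f.p.\ in the arrow category, for some $i$ the square $w\to f_i$ factors through $(1,z_i):d_i\to f_i$. So the comparison arrow factors through $z_i$, by an arrow under $X_i$. Orthogonality gives a section $s$ of $z_i$ with $sf_i=d_i$. Then $sz_id_i=d_i$ and $d_i$ is epic, so $z_i$ is invertible.
\end{proof}

\begin{lemma}\label{lem:retract}
Let $k:X\to W$ be finite, and let $g:W\to Y$ be such that $W^g\to Y$ is invertible. If $gk$ is both dense and weakly closed, then there is $r:W\to X$ with $rk=1$ and $gkr=g$.
\end{lemma}
\begin{proof}
The arrow $gk$ is the colimit of the arrows $X\to W\to W_j$. Apply Lemma~\ref{lem:approx} to these, taking for $w$ an arrow of which $k$ is a pushout. The comparison arrows are the $W\to W_j$, so some $X\to W_j$ is dense.

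This arrow is also finite, say a pushout of $P\to Q$. Write $X$ as a filtered colimit of f.p.\ objects $X_i$ under $P$, and apply Lemma~\ref{lem:approx} to the arrows $X_i\to X_i+_PQ$. One of them is dense. So $X\to W_j$ is a pushout of a dense arrow between f.p.\ objects, and is therefore left orthogonal to $gk$. This gives an arrow $W_j\to X$ under $X$ and over $Y$. Compose it with $W\to W_j$.
\end{proof}

\subsection{Maximal chains}
We now write a weakly closed arrow as the composite of a series with closed steps. The series is a maximal chain of factorisations.

\begin{proof}[Proof of Theorem~\ref{thm:finitary}]
Assume both stability properties, and let $f:A\to B$ be weakly closed. Its dense factor is weakly closed by Observation~\ref{obs:epi}, so we may assume that $f$ is dense, hence epic. We run the argument twice:
\begin{enumerate}[(a)]
\item for systems whose closed arrows are monic;
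\item for all systems, using the conclusion of (a).
\end{enumerate}

\smallskip\noindent\emph{The poset of factorisations.}
Let $\Lambda$ consist of the isomorphism classes of factorisations $A\to X\to B$ of $f$ with $X\to B$ weakly closed. In case (b) we also require $A\to X$ to be epic. In case (a) the codiagonals $P+P\to P$ are dense, so weakly closed arrows are monic. In both cases, therefore, $\Lambda$ is a small poset with least element $A$ and greatest element $B$. Its arrows are weakly closed, by Observation~\ref{obs:epi}.

Let $(X_j)$ be a nonempty chain in $\Lambda$. Its colimit belongs to $\Lambda$ by Lemma~\ref{lem:necessary}, and is its supremum. The arrow $\lim X_j\to B$ is weakly closed, being a limit of weakly closed arrows. In case (a), $\lim X_j$ is the infimum of the chain. In case (b), the infimum is the middle object of the (epi, strong mono) factorisation of $A\to\lim X_j$. In both cases
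\begin{equation}\label{eq:inf}
\textstyle\inf X_j\to\lim X_j\quad\text{is closed.}
\end{equation}

\smallskip\noindent\emph{Adjacent elements.}
We claim that if $X<Y$ in $\Lambda$, with nothing strictly between them, then $X\to Y$ is closed. The middle object of its (dense, closed) factorisation belongs to $\Lambda$. So $X\to Y$ is either closed or dense. Suppose that it is dense. We construct a factorisation
\[
X\xrightarrow{\ k\ }W\xrightarrow{\ g\ }Y
\]
of it, with $k$ finite and $W^g\in\Lambda$, for which no $r$ as in Lemma~\ref{lem:retract} exists.

In case (a), $X\to Y$ is a non-invertible monomorphism. Choose $P\to Y$, with $P$ f.p., that does not factor through $X$, and put $W=X+P$.

In case (b), consider the closed monomorphisms. They include the regular monomorphisms and are stable under composition, pullback and intersection. So they are the right class of a proper factorisation system, in which an arrow is factored through the least closed subobject containing it. Monomorphisms are the arrows right orthogonal to the codiagonals of f.p.\ objects. By Lemma~\ref{lem:necessary} and our hypothesis, closed monomorphisms are thus stable under filtered colimits and series. By (a), this second system is finitary.

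Now $X\to Y$ is dense and not invertible, so it is not a closed monomorphism. Hence there are an epimorphism $e:P\to Q$ between f.p.\ objects and an arrow $x:P\to X$ that does not extend along $e$, although its image in $Y$ does. Put $W=X+_PQ$, with the induced $g$. Then $k$ has no retraction. Moreover $A\to X\to W\to W^g$ is epic, so $W^g\in\Lambda$.

In both cases $X\leq W^g\leq Y$. If $W^g=X$, then $W\to W^g$ would be an arrow $r$ of the excluded kind. So $W^g=Y$, which contradicts Lemma~\ref{lem:retract}. This proves the claim.

\smallskip\noindent\emph{The series.}
Let $I$ be a maximal chain in $\Lambda$. It contains $A$ and $B$. The supremum and infimum of a nonempty subset of $I$ are comparable with every element of $I$, so they belong to $I$. Thus $I$ is a series with composite $f$. Given $X<B$ in $I$, let $X'=\inf\{Y\in I\mid Y>X\}$. If $X'=X$, the step at $X$ is closed by~\eqref{eq:inf}. Otherwise the step is $X\to X'$, and by maximality nothing in $\Lambda$ lies strictly between these two elements, so it is closed by the claim. Hence $f$ is closed.
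\end{proof}

\section{Partial varieties}\label{sec:varieties}

We can now define the semantic side of the duality.

\begin{definition}\label{def:pvar}
A \emph{partial variety} is an LFP category with a factorisation system such that:
\begin{enumerate}[label=\textsc{pv\arabic*})]
\item dense arrows are epic;
\item closed arrows are stable under filtered colimits;
\item closed arrows are stable under series;
\item every closed equivalence relation is the kernel pair of a cover;
\item if $p$ is a cover and $gp$ is closed, then $g$ is closed;
\item the perfect objects form a strong generator, that is, their hom-functors jointly reflect isomorphisms.
\end{enumerate}
It is \emph{discrete} if closed arrows are monic. A \emph{morphism} of partial varieties is a finitary right adjoint preserving closed arrows and covers. With natural transformations as 2-cells, we obtain a 2-category $\pVar$.
\end{definition}

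\begin{observation}\label{obs:discrete}
If closed arrows are monic, then covers are invertible, closed equivalence relations are trivial, and all f.p.\ objects are perfect. So \textsc{pv4}--\textsc{pv6} hold automatically. A discrete partial variety is just an LFP category with a proper factorisation system satisfying \textsc{pv2} and \textsc{pv3}.
\end{observation}

\begin{proposition}\label{prop:mod}
Taking models defines a 2-functor $\Mod:(\CRC)^{\op}\to\pVar$.
\end{proposition}
\begin{proof}
Observation~\ref{obs:epi} and Lemma~\ref{lem:necessary} give \textsc{pv1}--\textsc{pv3}, and Lemma~\ref{lem:quotients} gives \textsc{pv4}. Covers are pointwise surjective, so \textsc{pv5} follows from the elementwise description of closedness. The representables give \textsc{pv6}. Precomposition with a CR functor preserves limits, filtered colimits, closed homomorphisms and pointwise surjections.
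\end{proof}

\begin{example}[Rational functions]
Call a homomorphism of commutative rings closed if it reflects units. These are the arrows right orthogonal to $\Z[x]\to\Z[x,x^{-1}]$, so \textsc{pv1}--\textsc{pv3} hold. If the congruence of an ideal $J\subseteq A$ is closed, then $1+J$ consists of units, so $A\to A/J$ is a cover. Covers are surjective, which gives \textsc{pv5} and makes $\Z[x]$ perfect. This partial variety is not discrete. Its dense arrows are the localisations, and its theory is that of rational functions with their domains of definition.
\end{example}

The following example is the reason for introducing series.

\begin{example}[Filtered colimits are not enough]\label{ex:rationals}
Let $\K$ be the poset of down-sets of $\Q$. It is an algebraic lattice, hence an LFP category. Put $a^-=\{p\mid p<q\text{ for some }q\in a\}$, and note that $(a^-)^-=a^-$. Call $a\subseteq b$ closed if $a^-=b^-$, and dense if $a=b$ or $b=b^-$. Every arrow factors as $a\subseteq a\cup b^-\subseteq b$. If $b=b^-\subseteq d$ and $c^-=d^-$, then $b\subseteq c$, which gives orthogonality. So we have a proper factorisation system. It satisfies \textsc{pv2}, because $(-)^-$ preserves unions.

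The identity functor of $\K$ is a series. Its only non-identity steps are the inclusions $\{p\mid p<q\}\subseteq\{p\mid p\leq q\}$, which are closed. Its composite $\varnothing\subseteq\Q$ is not closed. So \textsc{pv3} fails, and no theory has this class of closed homomorphisms.
\end{example}

\begin{example}[The other axioms]
In each of the following, only the named axiom fails.
\begin{itemize}
\item \textsc{pv2}: the ordinal $\omega+2$, with every arrow closed except $\omega<\omega+1$. That arrow is the colimit of the arrows $n<\omega+1$. A series from $\omega$ to $\omega+1$ has a last index with value $\omega$, where the step is not closed, so \textsc{pv3} holds.
\item \textsc{pv4}: torsion-free abelian groups, with all arrows closed. Congruence modulo $2$ on $\Z$ is not a kernel pair.
\item \textsc{pv5}: abelian groups, where closed means having torsion-free kernel. This is the class $\{\Z/n\to0\mid n\geq1\}^\perp$. The closed equivalence relations come from torsion-free subgroups, and $\Z$ is perfect. The arrow $\Z\to\Z/2$ is a cover and $\Z\to0$ is closed, but $\Z/2\to0$ is not.
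\item \textsc{pv6}: torsion abelian groups, with all arrows closed. The only perfect object is $0$.
\end{itemize}
\end{example}

\section{The Duality Theorem for Partial Theories}\label{sec:duality}

The axioms of Definition~\ref{def:pvar} are complete:
\begin{center}
\fbox{Up to splitting idempotents, partial theories are dual to partial varieties.}
\end{center}

\begin{theorem}\label{thm:main}
There is a biadjunction
\[
\Th:\pVar\leftrightarrows(\CRC)^{\op}:\Mod .
\]
Its unit $\K\to\Mod(\Th(\K))$ is an equivalence of partial varieties, and its counit is, up to equivalence, the Cauchy completion $\X\to\widehat\X$. It therefore restricts to a contravariant biequivalence between partial varieties and Cauchy complete theories. Discrete theories correspond to discrete partial varieties, and total theories to partial varieties in which every arrow is closed.
\end{theorem}

We first construct $\Th(\K)$, then show that its models are $\K$, and finally treat morphisms.

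\paragraph{\bf The theory of a partial variety.}
Let $\K$ be a partial variety. Its perfect objects are closed under finite coproducts and retracts. They are also closed under the following pushouts.

\begin{lemma}\label{lem:pushout}
Let $e:P\to Q$ be a dense arrow between f.p.\ objects, and $P\to P'$ an arrow with $P'$ perfect. Then $P'+_PQ$ is perfect.
\end{lemma}
\begin{proof}
The pushout is f.p. Given a cover $A\to B$ and an arrow $P'+_PQ\to B$, lift its restriction to $P'$. The lift extends to $P'+_PQ$ by orthogonality, because $P'\to P'+_PQ$ is dense.
\end{proof}

Let $\CC$ be the opposite of a skeleton of the perfect objects. It is small and Cauchy complete, and has finite products. By \textsc{pv1} and Lemma~\ref{lem:pushout}, the dense arrows form a stable system of monics $\M$ in $\CC$. We put $\Th(\K)=\Par(\CC,\M)$, and define
\[
N:\K\to\Mod(\Th(\K)),\qquad NA=\K(-,A).
\]

\paragraph{\bf Recognition.}
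The next proof follows the plan of Lawvere's characterisation of varieties, with germs in place of free algebras.

\begin{proposition}\label{prop:recognition}
The functor $N$ is an equivalence, and it preserves and reflects closed arrows.
\end{proposition}
\begin{proof}
By construction $N$ preserves limits, filtered colimits and closed arrows, and it sends covers to pointwise surjections. It reflects isomorphisms by \textsc{pv6}, and so, preserving equalisers, it is faithful. Call an object of $\K$ \emph{flat} if it is a directed colimit of perfect objects. We use four facts.

\smallskip\noindent(1) \emph{Every model $B$ admits a cover $NA\to B$ with $A$ flat.} This is Lemma~\ref{lem:germs}, since $N$ identifies the perfect objects with the representable models and preserves directed colimits.

\smallskip\noindent(2) \emph{If $A$ is flat, every homomorphism $NA\to NA'$ has the form $Ng$.} For perfect $A$ the map $g\mapsto Ng$ is bijective by the Yoneda lemma, and bijectivity passes to directed colimits.

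\smallskip\noindent(3) \emph{If $A$ is flat, $g:A\to A'$ and $Ng$ is closed, then $g$ is closed.} By Theorem~\ref{thm:finitary} it suffices to test $g$ against a dense arrow $e:P\to Q$ between f.p.\ objects. Let $x:P\to A$ be such that $gx$ extends along $e$. Factor $x$ through $x':P'\to A$ with $P'$ perfect. Then $gx'$ extends along $P'\to P'+_PQ$, which is a dense arrow between perfect objects by Lemma~\ref{lem:pushout}. As $Ng$ is closed, $x'$ extends along this arrow. So $x$ extends along $e$.

\smallskip\noindent(4) \emph{If $p$ is closed and $Np$ is pointwise surjective, then $p$ is a cover.} The kernel pair of $p$ is closed, so by \textsc{pv4} it is the kernel pair of a cover $p'$. Then $p'$ is its coequaliser, and $p=ip'$ for some $i$. The surjections $Np$ and $Np'$ have the same kernel pair. So $Ni$ is invertible, and hence so is $i$.

\smallskip
Together these show that every object $A$ admits a cover $p:A_0\to A$ with $A_0$ flat. If $f:A\to A'$ and $Nf$ is closed, then $fp$ is closed by (3), and $f$ is closed by \textsc{pv5}. So $N$ reflects closed arrows.

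Given $\varphi:NA\to NA'$, write $\varphi\,Np=Ng$ using (2). By faithfulness $g$ coequalises the kernel pair of $p$, so $g=fp$ for some $f$. As $Np$ is surjective, $Nf=\varphi$. So $N$ is full.

It remains to see that every model $B$ is in the essential image. Choose a cover $q:NA\to B$, and suppose first that its kernel pair is in the essential image. By what we have proved, that kernel pair is the image of a closed equivalence relation on $A$. By \textsc{pv4} this relation is the kernel pair of a cover $p:A\to A'$. Then $Np$ and $q$ are surjections with the same kernel pair, so $B\cong NA'$.

The supposition holds when $B$ is a subobject of some $NA''$, because $q$ then has the same kernel pair as $NA\to NA''$, and $N$ is full and preserves limits. So the essential image is closed under subobjects. For arbitrary $B$, the kernel pair of $q$ is a subobject of $N(A\times A)$, so the supposition holds in general.
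\end{proof}

\paragraph{\bf Adjointness.}
Morphisms are handled by Proposition~\ref{prop:reconstruct}.

\begin{lemma}\label{lem:local}
For Cauchy complete theories $\X$ and $\Y$, precomposition is an equivalence
\[
\CRC(\X,\Y)\to\pVar(\Mod(\Y),\Mod(\X)),\qquad F\mapsto F^*.
\]
\end{lemma}
\begin{proof}
Write $\X=\Par(\CC,\M)$ and $\Y=\Par(\CC',\M')$. A 2-cell $F^*\Rightarrow G^*$ is a family $A(Fc)\to A(Gc)$, natural in $A$ and $c$. By the Yoneda lemma it is a natural transformation $F\Rightarrow G$ on $\CC$. So our functor is fully faithful, by Lemma~\ref{lem:dictionary}(ii).

Let $R:\Mod(\Y)\to\Mod(\X)$ be a morphism, with left adjoint $L$. As $R$ preserves filtered colimits and covers, $L$ preserves perfect objects. By Proposition~\ref{prop:reconstruct} there is a functor $F:\CC\to\CC'$ with $Lh_c\cong h_{Fc}$, and then $(RA)(c)\cong A(Fc)$ naturally. As $R$ preserves closed arrows, $L$ preserves dense ones, so $F$ preserves opens. Each $\CC'(d,F-)\cong Rh_d$ is a model, so $F$ preserves finite products and pullbacks of opens. Thus $F$ defines a CR functor with $R\cong F^*$.
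\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:dictionary}, Lemma~\ref{lem:local} and Proposition~\ref{prop:recognition}, the functor $F\mapsto F^*N$ is a composite of equivalences
\[
\CRC(\X,\Th\K)\simeq\CRC(\widehat\X,\Th\K)\simeq\pVar(\Mod\,\Th\K,\Mod\,\X)\simeq\pVar(\K,\Mod\,\X).
\]
So $\Mod$ has a left biadjoint $\Th$, whose unit is the equivalence $N$. Proposition~\ref{prop:reconstruct} identifies $\Th(\Mod(\X))$ with $\widehat\X$, and the counit with the inclusion. The last assertion is Corollary~\ref{cor:discrete}.
\end{proof}

\subsection{Theories with the same models}
Let $\K$ be an LFP category, and let $\clS_0$ be the class of arrows right orthogonal to all epimorphisms between f.p.\ objects. These epimorphisms include the codiagonals. So $\clS_0$ makes $\K$ a discrete partial variety, by Observation~\ref{obs:epi} and Lemma~\ref{lem:necessary}.

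\begin{remark}\label{rem:old}
The theory of $(\K,\clS_0)$ is the category of all partial maps in the opposite of the f.p.\ objects, which is the theory assigned to $\K$ in~\cite{DLNS21}. The left adjoint of a finitary right adjoint preserves epimorphisms between f.p.\ objects. So every finitary right adjoint from $(\K,\clS_0)$ to a partial variety is a morphism, and Theorem~\ref{thm:main} specialises to~\eqref{eq:old}. The counit of~\eqref{eq:old} at $\X$ is an equivalence exactly when $\X$ is Cauchy complete and its class of closed homomorphisms is $\clS_0$.
\end{remark}

\begin{corollary}\label{cor:fibre}
Let $\K$ be an LFP category. Up to equivalence, Cauchy complete discrete theories $\X$ equipped with an equivalence $\Mod(\X)\simeq\K$ correspond bijectively to proper factorisation systems on $\K$ satisfying \textsc{pv2} and \textsc{pv3}. Their right classes form a complete lattice, whose least element is $\clS_0$ and whose greatest element is the class of monomorphisms. There is only one if and only if every epimorphism between f.p.\ objects is strong.
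\end{corollary}
\begin{proof}
The bijection is Theorem~\ref{thm:main} with Observation~\ref{obs:discrete}. By Theorem~\ref{thm:finitary}, the right classes are the classes $\clH^\perp$, where $\clH$ is a set of epimorphisms between f.p.\ objects containing the codiagonals. These are closed under nonempty intersections and have the stated extremes. The extremes agree when every epimorphism between f.p.\ objects is left orthogonal to all monomorphisms.
\end{proof}

\begin{example}[Finite chains]
Let $\K$ be the chain with $n$ elements. The Cauchy complete discrete theories with these models are the $\Par(\K^{\op},\M)$, where $\M$ is any stable system of monics. As $\K$ has no nontrivial automorphisms, they are pairwise inequivalent. Such systems $\M$ are known as transfer systems, and their number is the Catalan number $\frac1{n+1}\binom{2n}{n}$~\cite{BBR21}. The adjunction~\eqref{eq:old} recovers just one of these theories.
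\end{example}

\subsection{Sorted duality}
Fix a set $\sorts$. An \emph{$\sorts$-sorted theory} is a theory whose objects are the finite words over $\sorts$, each with projections exhibiting it as the restriction product of its letters. For a one-letter word the projection is the identity. Morphisms are identity-on-objects restriction functors preserving the projections. The discrete ones are the $\sorts$-sorted partial Lawvere theories of~\cite{DLNS21}.

The sorted statement in~\cite[\S7.1]{DLNS21} requires the forgetful functor to be conservative. This is too strong: setoids are an example in that paper, and a bijective map of setoids need not be invertible. The correct condition concerns closed arrows only.

\begin{definition}
An \emph{$\sorts$-sorted partial variety} is a partial variety $\K$ with a finitary right adjoint $U:\K\to\Set^{\sorts}$, such that a closed arrow $f$ is a cover if and only if $Uf$ is surjective. A morphism $(\K,U)\to(\K',U')$ is an isomorphism class of pairs $(R,\theta)$, where $R$ is a morphism of partial varieties and $\theta:U'R\cong U$.
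\end{definition}

In the discrete case, the condition says that closed bijections are invertible.

\begin{theorem}\label{thm:sorted}
Taking models is a contravariant equivalence between the categories of $\sorts$-sorted theories and $\sorts$-sorted partial varieties. Partial Lawvere theories correspond to the discrete ones.
\end{theorem}
\begin{proof}
Let $\clL$ be a sorted theory, and let $U$ be evaluation at the sorts. In the total category of $\widehat\clL$, every object is a retract of an open of a word. A closed homomorphism that is surjective on sorts is surjective on words, hence on their opens by closedness, and hence on retracts of these. So $(\Mod(\clL),U)$ is a sorted partial variety, by Lemma~\ref{lem:quotients}.

Conversely, let $(\K,U)$ be one. By Theorem~\ref{thm:main} we may take $\K=\Mod(\X)$, with $\X=\Par(\CC,\M)$ Cauchy complete. Each component $U_s$ is represented by a perfect object, so it is evaluation at some $c_s\in\CC$. For a word $w$ let $c_w$ be the corresponding product, and define a sorted theory by $\clL(w,w')=\X(c_w,c_{w'})$. Given $c\in\CC$, apply Lemma~\ref{lem:germs} to all elements of $Uh_c$. We get a closed arrow $q:G\to h_c$ with $Uq$ surjective, hence a cover. It splits, so $c$ is a retract of an open of some $c_w$, and thus a retract of $c_w$ in $\X$. Therefore $\widehat\clL\simeq\X$, and $\Mod(\clL)\simeq\K$ over $\Set^{\sorts}$.

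By Lemmas~\ref{lem:dictionary} and~\ref{lem:local}, a morphism $(\Mod(\clL'),U')\to(\Mod(\clL),U)$ is an isomorphism class of CR functors $F:\clL\to\widehat{\clL'}$ equipped with isomorphisms $Fs\cong s$ for $s\in\sorts$. These extend uniquely to isomorphisms $Fw\cong w$ commuting with the projections. Transporting $F$ along them gives the unique morphism of sorted theories in the class.
\end{proof}

Forgetting the closed arrows, we obtain a variety theorem for each fixed set of sorts.

\begin{corollary}\label{cor:concrete}
For a functor $U:\K\to\Set^{\sorts}$ the following are equivalent:
\begin{enumerate}[(i)]
\item $U$ is equivalent to the forgetful functor of an $\sorts$-sorted partial Lawvere theory;
\item $U$ is equivalent to the forgetful functor of an $\sorts$-sorted theory;
\item $\K$ is LFP and $U$ is a faithful finitary right adjoint.
\end{enumerate}
In particular, the least number of sorts needed to present an LFP category is the least size of a separating set of f.p.\ objects.
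\end{corollary}
\begin{proof}
Only (iii)$\Rightarrow$(i) needs an argument. Give $\K$ the closed class $\clS_0$, and let $F$ be left adjoint to $U$. Let $P$ be f.p. The counit $FUP\to P$ is epic, because $U$ is faithful, so the two injections into $P+_{FUP}P$ agree. This object is the directed colimit of the $P+_{FX}P$ over the finite subfamilies $X\subseteq UP$. Hence the two injections agree for some $X$, and $FX\to P$ is an epimorphism between f.p.\ objects.

Now let $f\in\clS_0$ have $Uf$ bijective. Then $\K(FX,f)$ is bijective, and so is $\K(P,f)$ by orthogonality. As $P$ was arbitrary, $f$ is invertible. So Theorem~\ref{thm:sorted} applies.
\end{proof}

For instance, $\Set\times\Set$ needs two sorts: a separating object would have to map to both $(2,\varnothing)$ and $(\varnothing,2)$, and so would be initial. On the other hand, even the forgetful functor is far from determining the theory.

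\begin{example}[Theories of rings]
For a set $\pi$ of primes, let $\clS_\pi$ consist of the injective homomorphisms of commutative rings that are right orthogonal to $\Z\to\Z[1/p]$ for all $p\in\pi$. By Theorem~\ref{thm:sorted}, each $\clS_\pi$ defines a single-sorted partial Lawvere theory of commutative rings, with the usual forgetful functor.

These continuum many theories are pairwise non-isomorphic. An isomorphism would induce a self-equivalence of the category of rings that preserves cardinalities, and so fixes each $\Z/p$. Now $p$ is invertible in $A$ if and only if the coproduct of $A$ and $\Z/p$ is terminal. All arrows of $\clS_\pi$ reflect this property if and only if $p\in\pi$, as $\Z\to\Z[1/p]$ shows. So the isomorphism class of the theory determines $\pi$.
\end{example}

\subsection{Theories without products}
Products can be dropped as well. For a small restriction category $\X$, let $\Mod_0(\X)$ be the category of restriction functors $\X\to\Par$ and lax transformations, with the natural transformations as closed arrows.

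An object is \emph{connected} if its hom-functor preserves coproducts. Call a partial variety \emph{unary} if its connected perfect objects form a strong generator, and an arrow out of a coproduct is closed whenever all its components are.

\begin{theorem}\label{thm:unary}
$\Mod_0$ is a contravariant biequivalence between small Cauchy complete restriction categories, with restriction functors and lax transformations, and unary partial varieties, with coproduct-preserving morphisms.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:dictionary} and~\ref{lem:quotients} hold with all mention of products deleted. Coproducts of models are now pointwise, since they commute with pullbacks in $\Set$. Representables are thus connected, and an arrow out of a coproduct is closed when its components are. As in Proposition~\ref{prop:mod}, $\Mod_0(\X)$ is then a unary partial variety, and precomposition gives coproduct-preserving morphisms.

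For a single element $b\in B(c)$, Lemma~\ref{lem:germs} needs only the neighbourhoods of $b$ in $c$. For a family, take the coproduct of the models so obtained. The proof of Proposition~\ref{prop:reconstruct} then shows that the connected perfect models are the representables, and that the dense arrows between them are the $h_m$ with $m$ open.

Given a unary partial variety $\K$, build $\CC$ from the connected perfect objects. A pushout of connected objects is connected, so by Lemma~\ref{lem:pushout} the dense arrows form a stable system of monics. The functor $N$ now preserves coproducts. In Proposition~\ref{prop:recognition}, let ``flat'' mean a coproduct of directed colimits of connected perfect objects. Facts (1), (2) and (4) are unchanged.

For (3), it suffices by unarity to treat one summand, so we may take $P'$ connected. We must check that a dense arrow $P'\to Q'$ between perfect objects then has $Q'$ connected. Consider the arrow $\coprod_i A_i\to\coprod_i 1$ induced by a family $(A_i)$. The square formed with the $i$th injections is a pullback, because it becomes one under $N$, which preserves limits and coproducts and reflects isomorphisms. So each injection $A_i\to\coprod_iA_i$ is a pullback of a split monomorphism, and hence is closed. An arrow $Q'\to\coprod_iA_i$ therefore factors, uniquely, through the same summand as its restriction to $P'$. This proves (3), and the rest of Proposition~\ref{prop:recognition} is unchanged.

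Finally, Lemma~\ref{lem:local} carries over, because the left adjoint of a coproduct-preserving functor preserves connected objects.
\end{proof}

\section{Conclusions and future work}

A partial theory is determined by its models, its homomorphisms, and the knowledge of which homomorphisms are closed. It is determined up to splitting idempotents in general, and up to isomorphism once the sorts are fixed. The structures that arise are described by the axioms of Definition~\ref{def:pvar}. Total theories and discrete theories are the two cases in which all arrows, or only monomorphisms, are closed.

We leave two questions open. Our proof of Theorem~\ref{thm:finitary} uses that dense arrows are epic, which is always so for partial theories, and we do not know whether the theorem holds for arbitrary factorisation systems. Also, we have not addressed the description of partial theories by monads conjectured in~\cite{DLNS21}. Theorem~\ref{thm:sorted} shows that any such description must record the closed homomorphisms as well as the forgetful functor.

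\end{document}
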